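\documentclass[aps,pre,reprint,floatfix,amsfonts,amsmath,amssymb]{revtex4-2}

\begin{document}
\title{Shrinkage model of crack patterns in thin colloidal films: Sharp bounds on the sheet resistance for arbitrary seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Voronoi models of crack-template-based conductive films are extended by letting each cell shrink toward its seed, which determines the width of every crack. Seeds and cell areas may be prescribed arbitrarily. We prove that the sheet resistance of every such network, in units of that of the solid metal film, lies between $(1+T)/(1-T)$ and $1/(1-\sqrt T)$, where $T$ is the transparency. Both bounds are the best possible. At $T=0.9$ they fix the resistance to within $\pm1.3\%$ without simulation or ensemble averaging. An estimate of the junction resistance narrows this to $\pm0.55\%$ for the mean over large Poisson--Voronoi samples. It also shows that, at high transparency, every 3-regular network of this kind conducts better than the square grid. For other patterns and widths, the error of the mean-field formula equals the least-squares misfit of the network to the model.
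\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

A colloidal film drying on a substrate breaks into fragments. When the cracks are filled with a metal and the fragments are removed, a seamless mesh remains, which serves as a transparent conductive film (TCF). A model of such a mesh should reproduce its morphology and predict its sheet resistance $R_\Box$ at a given transparency $T$.

Tarasevich \emph{et al.}~\cite{Tarasevich2025} compared five real meshes with Voronoi diagrams and found that the centroids of the fragments repel each other. They proposed a phenomenological model in which seeds are placed one at a time. A seed is accepted with probability $\prod_i(r_i/d_0)$, where the $r_i$ are its distances to the earlier seeds within a range $d_0$. This model improves on the Poisson--Voronoi diagram (PVD), but three difficulties remain. Its cells are too similar in size, for which the authors suggested weighted diagrams. It does not describe the crack widths. Finally, its resistance has to be found numerically.

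The analytical estimates in use are approximations. The mean-field approximation (MFA)~\cite{Kumar2016,Tarasevich2023}, in the form given in Ref.~\onlinecite{Tarasevich2025}, reads
\begin{equation}\label{eq:MFA}
 R_\text{MFA}=\frac{2\rho}{n_\text{E}\langle l\rangle A},
\end{equation}
where $\rho$ is the resistivity, $A$ is the wire cross-section, $n_\text{E}$ is the number of edges per unit area, and $\langle l\rangle$ is their mean length. The effective medium theory needs an additional constant taken from simulation~\cite{Tarasevich2025}. According to recent computations~\cite{Tarasevich2026a}, the MFA overestimates the conductivity of a PVD by 13\% for wires of equal cross-section and by 79\% for wires of equal conductance. It was conjectured there that the error may also be large for cracks of variable width. Recent generators of hierarchical patterns~\cite{Tarasevich2026b} likewise leave the widths unspecified.

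Rigorous results come from the theory of composites. The Hashin--Shtrikman bound~\cite{Hashin1962} limits the resistance from below. Durand and Weaire~\cite{Durand2004} showed that a network of thin wires is optimal exactly when its wires are straight and uniform and their directions, weighted by cross-section, sum to zero at every vertex. Torquato and Chen~\cite{Torquato2018} found numerically that some disordered thin-walled networks come close to the optimum, with Poisson networks performing worst. It is also classical that a linear potential solves Kirchhoff's equations on a Voronoi diagram or its dual when each conductance is the ratio of the dual and primal edge lengths (see, e.g., Refs.~\onlinecite{Duffin1959,Christ1982}). These network results neglect the width of the wires and the size of the junctions.

Here we observe that those special conductances are the ones produced by shrinkage, and we treat the resulting conductor at finite width. Let each cell of a Voronoi diagram, weighted or not, contract toward its seed by a common factor. Our main result is
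\begin{equation}\label{eq:main}
 \frac{1+T}{1-T}\le\frac{R_\Box}{R_m}\le\frac{1}{1-\sqrt T},\qquad R_m=\frac{\rho}{h},
\end{equation}
where $h$ is the metal thickness. It holds for every set of seeds and weights and for every $0<T<1$. The left inequality is the Hashin--Shtrikman bound. To our knowledge, the right inequality, the optimality of both in this class, and the refinements below are new. The two sides differ by less than $1/2$, while both grow as $2/(1-T)$ when $T\to1$.

The paper is arranged as follows. Section~\ref{sec:methods} collects the geometrical facts and variational principles that we need. Section~\ref{sec:results} defines the model and derives its electrical properties. Section~\ref{sec:concl} discusses the findings and their limitations.

\section{Background and Methods\label{sec:methods}}
\subsection{Geometrical properties of weighted Voronoi diagrams}

Take finitely many distinct seeds $x_i$ with real weights $\omega_i$ in a rectangle $\Omega$, and repeat them periodically. The cell $C_i$ consists of the points $x$ at which the power $|x-x_i|^2-\omega_i$ is smallest. Seeds whose cells have no interior are discarded. Zero weights give the ordinary Voronoi diagram.

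The function
\begin{equation}\label{eq:Phi}
 \Phi(x)=\max_i\left[x\cdot x_i-\tfrac12\left(|x_i|^2-\omega_i\right)\right]
\end{equation}
is convex, and $\Phi(x)-|x|^2/2$ is periodic. Its subdifferential $\partial\Phi(x)$ is the point $x_i$ inside $C_i$. On the edge $e$ between $C_i$ and $C_j$, it is the segment $[x_i,x_j]$. At a vertex $v$, it is the convex polygon $D_v$ spanned by the seeds of the adjacent cells. The polygons $D_v$ form the dual (Delaunay) tessellation. We write $l_e$ for the length of $e$ and $n_e$ for its unit normal pointing from $C_i$ to $C_j$. Then $x_j-x_i=d_en_e$ with $d_e>0$.

We use two known facts.
\begin{enumerate}
\item For any distinct seeds in a rectangle and any positive areas that sum to its area, there are weights for which the cells, clipped to the rectangle, have exactly those areas. This diagram minimizes $\sum_i\int_{C_i}|x-x_i|^2\,\mathrm dx$ among all partitions with the same areas~\cite{Aurenhammer1998}.
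\item Suppose that points $y_i$ can be assigned to the cells of a convex tessellation so that $y_j-y_i$ is a positive multiple of $n_e$ for every edge. Then the tessellation is a weighted Voronoi diagram of the $y_i$~\cite{Aurenhammer1987}. In the periodic case, the weights are periodic after a common translation of the $y_i$.
\end{enumerate}

\subsection{Sheet resistance and variational principles}

The metal occupies a periodic region $M$, whose complement consists of insulating fragments. The transparency $T$ is the area fraction of the fragments. Brackets around a field denote its average over $\Omega$.

A divergence-free current confined to $M$ is the rotated gradient of a stream function $\psi$ that is constant on each fragment. By Thomson's principle~\cite{Milton2002}, the resistance per square for a mean current perpendicular to the unit vector $\xi$ is
\begin{equation}\label{eq:Thomson}
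 R_m\min_\psi\langle|\nabla\psi|^2\rangle,\qquad \psi(z)-\xi\cdot z\ \text{periodic}.
\end{equation}
As in Ref.~\onlinecite{Tarasevich2026a}, $R_\Box$ is the mean of the resistances per square $R_x$ and $R_y$ along the two axes. Combining the two stream functions into a vector field $W$ gives
\begin{equation}\label{eq:W}
 R_\Box=\frac{R_m}{2}\min_W\langle|\nabla W|^2\rangle .
\end{equation}
Here $W(z)-z$ is periodic, $W$ is constant on each fragment, and $|\cdot|$ is the Frobenius norm. We call such fields admissible.

Dirichlet's principle gives a complementary estimate. Let $U$ be a pair of trial potentials on $M$ with $U(z)-z$ periodic. The trace of the conductivity tensor is at most $\langle1_M|\nabla U|^2\rangle/R_m$. The inequality between the arithmetic and harmonic means then gives
\begin{equation}\label{eq:U}
 R_\Box\ge\frac{2R_m}{\langle1_M|\nabla U|^2\rangle}.
\end{equation}

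Finite samples are included in this setting. Place the seeds inside a rectangle, clip the cells to it, and reflect the pattern repeatedly in its sides. The result is a periodic weighted diagram. By symmetry, for a field along an axis, two sides of the rectangle are equipotential and no current crosses the other two. Thus $R_x$ and $R_y$ are exactly the resistances per square of the sample between bus bars.

\section{Results\label{sec:results}}
\subsection{Phenomenological model\label{sec:model}}

Fix a linear shrinkage $0<\varepsilon<1$ and put $\lambda=1-\varepsilon$. Each cell contracts toward its seed and becomes the fragment
\begin{equation}\label{eq:model}
 F_i=\lambda C_i+\varepsilon x_i .
\end{equation}
The metal fills the rest of the plane.

The seeds may be generated by the rule of Ref.~\onlinecite{Tarasevich2025}, in which case all their statistics are retained. By fact~1, the weights can then reproduce any measured list of cell areas. Fact~1 also has a mechanical meaning. If the film is tied to the substrate by a weak uniform elastic layer, that layer stores an energy proportional to $\varepsilon^2\sum_i\int_{C_i}|x-x_i|^2\,\mathrm dx$. The weighted diagram minimizes this energy for given seeds and areas.

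To describe the metal, note that for every $z$ the strictly convex function $\lambda|x|^2/2+\varepsilon\Phi(x)-z\cdot x$ has exactly one minimum. Hence every point has a unique representation
\begin{equation}\label{eq:rep}
 z=\lambda x+\varepsilon y,\qquad y\in\partial\Phi(x).
\end{equation}
According as $x$ lies in a cell, on an edge, or at a vertex, $z$ lies in a piece of one of three kinds:
\begin{enumerate}
\item a fragment $F_i$;
\item a rectangular \emph{channel} $\lambda e+\varepsilon[x_i,x_j]$, of length $\lambda l_e$ and width $w_e=\varepsilon d_e$;
\item a \emph{junction} $\Delta_v=\lambda v+\varepsilon D_v$.
\end{enumerate}
These pieces tile the plane. The tiling is known in computational geometry as the mixed complex~\cite{Edelsbrunner1999}. The fragments do not overlap, so
\begin{equation}\label{eq:T}
 T=\lambda^2,\qquad\varepsilon=1-\sqrt T .
\end{equation}

Define $V(z)=y$ by Eq.~\eqref{eq:rep}. This is the gradient of a Moreau envelope~\cite{Moreau1965}. Convexity of $\Phi$ gives $(x-x')\cdot(y-y')\ge0$, whence
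\begin{equation}\label{eq:Lip}
 |V(z)-V(z')|\le|z-z'|/\varepsilon .
\end{equation}
Moreover, $V(z)-z$ is periodic and $V=x_i$ on $F_i$, so $V$ is admissible. Its gradient is
\begin{equation}\label{eq:gradV}
 \varepsilon\nabla V=
 \begin{cases}
 0&\text{in fragments},\\
 n_e\otimes n_e&\text{in channels},\\
 I&\text{in junctions}.
 \end{cases}
\end{equation}

\subsection{Electrical conductivity\label{sec:cond}}

By Eq.~\eqref{eq:gradV}, $\varepsilon\nabla V$ is an orthogonal projection almost everywhere. Periodicity gives $\langle\nabla V\rangle=I$. The trial stream function $\psi=\xi\cdot V$ therefore satisfies
\begin{equation}\label{eq:key}
 \langle|\nabla\psi|^2\rangle=\xi\cdot\langle(\nabla V)^2\rangle\xi
 =\frac{\xi\cdot\langle\nabla V\rangle\xi}{\varepsilon}=\frac1\varepsilon .
\end{equation}
The geometry has dropped out. By Eq.~\eqref{eq:Thomson}, the resistance in every direction is at most $R_m/\varepsilon$. This proves the right inequality in Eq.~\eqref{eq:main}.

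For completeness, we recall the standard proof of the left inequality~\cite{Milton2002}. Any admissible $W$ obeys
\begin{equation}
 |\nabla W|^2=(\operatorname{div}W)^2+(\operatorname{curl}W)^2-2\det\nabla W,
\end{equation}
with $\langle\det\nabla W\rangle=1$ and $\langle\operatorname{div}W\rangle=2$. The divergence vanishes outside the metal, whose area fraction is $1-T$. The Cauchy--Schwarz inequality gives $\langle|\nabla W|^2\rangle\ge4/(1-T)-2$, as required.

Since $(1+T)/(1-T)=1/\varepsilon-\lambda/(1+\lambda)$, Eq.~\eqref{eq:main} can be written as
\begin{equation}\label{eq:c}
 R_\Box=R_m\left(\frac1\varepsilon-c\right),\qquad0\le c\le\frac{\lambda}{1+\lambda}<\frac12 .
\end{equation}
Both $R_x$ and $R_y$ are at most $R_m/\varepsilon$, so each exceeds $R_m(1/\varepsilon-1)$. Thus the conduction is almost isotropic even when the pattern is not. The resistances of any two samples with the same $T$ and $R_m$ differ by less than $R_m/2$, whatever their numbers of cells.

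The trial field also approximates the true current $j$. For a mean current $J$, the trial current $j_0$ equals $J/\varepsilon$ in the junctions and $(J\cdot t_e)t_e/\varepsilon$ in a channel with unit tangent $t_e$. The minimizer $j$ is orthogonal to $j_0-j$, so
\begin{equation}
 \langle|j-j_0|^2\rangle=\langle|j_0|^2\rangle-\langle|j|^2\rangle<|J|^2=\varepsilon\langle|j_0|^2\rangle .
\end{equation}
Up to a relative mean-square error below $\varepsilon$, the current density in a channel depends only on its orientation.

\subsection{Optimality of the bounds\label{sec:sharp}}

We now show that neither side of Eq.~\eqref{eq:main} can be improved at any $T$. The constructions adapt the coated-disk and radial assemblages of composite theory~\cite{Hashin1962,Schulgasser1983}; see also Ref.~\onlinecite{Kim2019} for a link between tessellations and such assemblages.

Given $\delta>0$, choose finitely many disjoint closed disks in the interior of $\Omega$, with centers $o_i$ and radii $r_i$, that cover all but a fraction $\delta$ of its area. Place $m$ equally spaced seeds of zero weight on each boundary circle. We let $m\to\infty$ first and then $\delta\to0$.

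\emph{Upper bound.} Use these seeds alone. For large $m$, two consecutive seeds are among the nearest seeds both to $o_i$ and to the midpoint of the arc between them. By convexity, their common edge contains that radius. Each disk thus produces $m$ channels of width $w=2\varepsilon r_i\sin(\pi/m)$ and length at least $\lambda r_i$. Select a portion of length $\lambda r_i$ of each. The area fraction of the selected portions tends to $2\varepsilon\lambda(1-\delta)$.

In each portion, let $s$ be the coordinate along the channel and $s_\perp$ the signed distance from its axis in the normal direction $n$. Put $U=z-\theta(s)s_\perp n$. Here $\theta$ rises linearly from 0 to 1 within a distance $w$ of either end and equals 1 in between. Put $U=z$ in the remaining metal. Then $|\nabla U|^2$ equals 1 in the middle parts, is at most $9/4$ in the end parts, and equals 2 elsewhere. The end parts have total area $O(1/m)$, so
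\begin{equation}
 \langle1_M|\nabla U|^2\rangle\to2(1-T)-2\varepsilon\lambda(1-\delta)=2\varepsilon(1+\lambda\delta).
\end{equation}
By Eq.~\eqref{eq:U}, $R_\Box$ comes arbitrarily close to $R_m/\varepsilon$.

\emph{Lower bound.} Add a seed of weight $r_i^2$ at each center $o_i$. Its cell contains the disk and lies in the circumscribed regular $m$-gon. Its fragment therefore lies within the distance $a=\lambda r_i/\cos(\pi/m)$ of $o_i$. Each seed $p$ on a circle belongs to its own cell. Hence $V(p)=p$, and by convexity the fragment of $p$ stays in that cell, outside the open disks. For large $m$, the annulus $a<|z-o_i|<r_i$ is thus entirely metal.

Let $b=r_i(1-1/m)$ and $z'=z-o_i$. Put $W=o_i$ for $|z'|\le a$ and
\begin{equation}
 W=o_i+\frac{b^2}{b^2-a^2}\left(1-\frac{a^2}{|z'|^2}\right)z',\quad a<|z'|<b,
\end{equation}
so that $W=z$ at $|z'|=b$. In the ring $b<|z'|<r_i$, interpolate linearly in $|z'|$ between $z$ and $V$. Outside the disks, put $W=V$. This field is admissible.

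By Eq.~\eqref{eq:Lip} and $V(p)=p$, we have $V-z=O(1/m)$ in the ring. Hence $\nabla W$ stays bounded there, and the contribution of the ring tends to zero. The integral of $|\nabla W|^2$ over $|z'|<b$ is $2\pi b^2(b^2+a^2)/(b^2-a^2)$. Outside the disks, $|\nabla W|^2\le2/\varepsilon^2$. Equation~\eqref{eq:W} gives
\begin{equation}
 \limsup_{m\to\infty}\frac{R_\Box}{R_m}\le\frac{1+T}{1-T}+\frac{\delta}{\varepsilon^2}.
\end{equation}
Both examples can be built with fourfold symmetry, so the bounds remain optimal among electrically isotropic networks.

\subsection{Effect of junctions\label{sec:junc}}

The first example above relies on vertices of high valence, whereas real crack patterns are nearly 3-regular~\cite{Tarasevich2025}. For such patterns the range of $c$ is smaller, because the current spreads into the channels around each junction. We take $W=V+\Psi$, where $\Psi$ is periodic and vanishes on the fragments.

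Consider a triangular junction $\Delta$ of area $|\Delta|$. Let it have sides $w_k$, outward unit normals $t_k$, opposite angles $A_k$, and barycentric coordinates $\zeta_k$, $k=1,2,3$. Put
\begin{equation}
 g_k=\nabla\zeta_k=-\frac{w_kt_k}{2|\Delta|},\qquad
 q=\sum_k\cot A_k=\frac{\sum_kw_k^2}{4|\Delta|}.
\end{equation}
Inside $\Delta$, choose
\begin{equation}\label{eq:bubble}
 \Psi=8\beta|\Delta|\,\nabla(\zeta_1\zeta_2\zeta_3),
\end{equation}
with a constant $\beta$ to be optimized. On side $k$, parametrized by $0\le\tau\le1$, this equals $-4\beta w_k\tau(1-\tau)t_k$. Continue it into the nearer half of the adjoining channel by multiplying by
\begin{equation}
 \frac{\sinh[\sqrt{10}\,(L_k/2-s)/w_k]}{\sinh[\sqrt{10}\,L_k/(2w_k)]},\qquad0\le s\le\frac{L_k}{2}.
\end{equation}
Here $L_k=\lambda l_k$ is the channel length and $s$ is the distance from the junction. Set $\Psi=0$ elsewhere. Different junctions use disjoint regions, so their contributions add. The change in $\int|\nabla W|^2$ due to one junction has three terms.

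\emph{Cross term.} In a channel, $\nabla V:\nabla\Psi=\partial_n(n\cdot\Psi)/\varepsilon$ integrates to zero, since $\Psi$ vanishes on both walls. By the divergence theorem, the junction gives
\begin{equation}\label{eq:t1}
 \frac2\varepsilon\int_\Delta\operatorname{div}\Psi=-\frac{4\beta}{3\varepsilon}\sum_kw_k^2=-\frac{16\beta q|\Delta|}{3\varepsilon}.
\end{equation}

\emph{Channels.} The profile $4\tau(1-\tau)$ has mean square $8/15$, and its derivative has mean square $16/3$. The three half-channels therefore contribute
\begin{equation}\label{eq:t2}
 \frac{8\sqrt{10}}{15}\beta^2\chi\sum_kw_k^2=\frac{32}{3}\sqrt{\frac25}\,\beta^2\chi q|\Delta|,
\end{equation}
where
\begin{equation}\label{eq:chi}
 \chi=\frac{\sum_kw_k^2\coth(\sqrt{10}\,\nu_k/2)}{\sum_kw_k^2},\qquad\nu_k=\frac{L_k}{w_k}.
\end{equation}

\emph{Junction.} The Hessian of $\zeta_1\zeta_2\zeta_3$ is $\sum_k\zeta_kH_k$, where $H_k=g_i\otimes g_j+g_j\otimes g_i$ and $\{i,j,k\}=\{1,2,3\}$. We have $g_i\cdot g_j=-\cot A_k/(2|\Delta|)$, $|g_i\times g_j|=1/(2|\Delta|)$, and $\sum_k\cot^2A_k=q^2-2$. Also, $\sum_kH_k=-\sum_kg_k\otimes g_k$, and $\sum_kg_k\otimes g_k$ has trace $q/|\Delta|$ and determinant $3/(4|\Delta|^2)$. It follows that
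\begin{equation}
 \sum_k|H_k|^2=\frac{4q^2-2}{4|\Delta|^2},\qquad\Big|\sum_kH_k\Big|^2=\frac{4q^2-6}{4|\Delta|^2}.
\end{equation}
Since $\int_\Delta\zeta_i\zeta_j=(1+\delta_{ij})|\Delta|/12$,
\begin{equation}\label{eq:t3}
 \int_\Delta|\nabla\Psi|^2=\frac{32}{3}\beta^2(q^2-1)|\Delta| .
\end{equation}

The minimum over $\beta$ of the sum of Eqs.~\eqref{eq:t1}, \eqref{eq:t2}, and \eqref{eq:t3} is
\begin{equation}
 -\frac{2|\Delta|}{3\varepsilon^2}\,\frac{1}{1+\sqrt{2/5}\,\chi/q-1/q^2}
 \le-\frac{2|\Delta|}{3\varepsilon^2}\,\frac{1}{1+\chi^2/10}.
\end{equation}
The last step maximizes the positive denominator over $1/q$, which removes the dependence on the angles. With $|\Delta_v|=\varepsilon^2|D_v|$, Eq.~\eqref{eq:W} gives
\begin{equation}\label{eq:cbound}
 c\ge\sum_v\frac{|D_v|}{|\Omega|}\,c_v,\qquad c_v=\frac{10}{3(10+\chi_v^2)},
\end{equation}
where the sum runs over the vertices of valence 3 in one period.

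In a 3-regular diagram, the factors $|D_v|/|\Omega|$ sum to 1. If every channel is at least as long as it is wide, then $\chi_v\le\coth(\sqrt{10}/2)$ and $0.298<c<0.5$. For any fixed 3-regular diagram, $\chi_v\to1$ as $T\to1$, so
\begin{equation}\label{eq:1033}
 \liminf_{T\to1}c\ge\frac{10}{33}\approx0.303 .
\end{equation}

The square grid is the special case of our model in which the seeds form a square lattice. Its junction correction follows from Carter's conformal-mapping solution~\cite{Carter1901}. In electrical terms, an infinitely deep side slot of opening $w$ shortens a strip of width $g$ effectively by $\gamma g$, where
\begin{equation}
 \gamma=\frac4\pi\left[\sigma\arctan\sigma-\tfrac12\ln(1+\sigma^2)\right],\quad\sigma=\frac{w}{2g}.
\end{equation}
The axis of a current-carrying wire of the grid is a streamline, so $g=w/2$ and $\sigma=1$. As $T\to1$,
\begin{equation}\label{eq:square}
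 c\to\frac\gamma2=\frac12-\frac{\ln2}{\pi}\approx0.279 .
\end{equation}
This is below the value in Eq.~\eqref{eq:1033}. Hence \emph{every} 3-regular diagram, however disordered, yields a lower $R_\Box$ than the square grid of equal transparency and thickness once $T$ is close enough to 1.

\subsection{Poisson--Voronoi diagrams\label{sec:PVD}}

A PVD contains arbitrarily short edges, but Eq.~\eqref{eq:cbound} can still be averaged explicitly. Let the seed density be $n_s$ and put $\eta=\varepsilon/\lambda$, so that $\nu_k=l_k/(\eta d_k)$. The quantity $c_v$ is bounded and determined by nearby seeds. For large samples, the mean of the sum in Eq.~\eqref{eq:cbound} therefore tends to the mean of $c_v$ for the Delaunay triangle covering a given point. In this subsection, brackets denote that average.

Since $\chi$ does not exceed the largest of the three hyperbolic cotangents in Eq.~\eqref{eq:chi},
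\begin{equation}\label{eq:cv}
 c_v=\frac{10}{33}\left(1-\frac{\chi^2-1}{\chi^2+10}\right)\ge\frac{10}{33}\Big[1-\sum_kf(\nu_k)\Big],
\end{equation}
where $f(\nu)=[1+11\sinh^2(\sqrt{10}\,\nu/2)]^{-1}$.

The circumradius $r$ and the angles of the typical Delaunay triangle have a joint density proportional to $r^3e^{-\pi n_sr^2}\prod_k\sin A_k$~\cite{Miles1970}. For the triangle covering a point, this is multiplied by the area $2r^2\prod_k\sin A_k$. Then $r$ is independent of the angles and $n_s\langle r^2\rangle=3/\pi$. Integrating out one angle shows that each angle $\alpha=A_k$ has density
\begin{equation}
 \frac{8\sin^2\alpha}{3\pi^2}\left[(\pi-\alpha)(2+\cos2\alpha)+\tfrac32\sin2\alpha\right]
\end{equation}
on $(0,\pi)$. It gives $\langle\sin^2\alpha\rangle=2/3$ and $\langle\alpha\sin\alpha\cos\alpha\rangle=1/4$.

Given the triangle, the other seeds form a Poisson process outside its circumdisk. Consider the side $d=2r\sin\alpha$ opposite $\alpha$. Move the center of a circle through its two ends a distance $s$ along the Voronoi edge. The edge ends when the circular cap beyond this side first contains a seed. If the cap has half-angle $\vartheta$ and area $S$, then
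\begin{equation}
 s=\frac d2(\cot\alpha-\cot\vartheta),\quad S=\frac{d^2(\vartheta-\sin\vartheta\cos\vartheta)}{4\sin^2\vartheta}.
\end{equation}
Differentiation gives $S'(s)=d(1-\vartheta\cot\vartheta)$ and $S''(s)=2(\vartheta-\sin\vartheta\cos\vartheta)\le2\pi$. The conditional density of the edge length $l$ is
\begin{equation}
 n_sS'(l)e^{-n_s[S(l)-S(0)]}\le n_s[d(1-\alpha\cot\alpha)+2\pi l].
\end{equation}
The moments above give $n_s\langle d^2(1-\alpha\cot\alpha)\rangle=5/\pi$ and $n_s\langle d^2\rangle=8/\pi$. Hence the density of $\nu=l/(\eta d)$ is at most $5\eta/\pi+16\eta^2\nu$.

It remains to integrate $f$ against this bound. With $y=\sqrt{10}\,\nu/2$, we use the substitution $\tanh y$ in the first integral below and the inequality $y\le\sinh y$ in the second:
\begin{align}
 \int_0^\infty f\,\mathrm d\nu&=\frac{\arctan\sqrt{10}}{5},\\
 \int_0^\infty\nu f\,\mathrm d\nu&\le\frac{2\ln(\sqrt{11}+\sqrt{10})}{5\sqrt{110}}.
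\end{align}
Summing over the three sides and rounding the coefficients upward, we find that the mean of $c$ over large samples is at least
\begin{equation}\label{eq:cPVD}
 \frac{10}{33}\left(1-1.21\eta-3.43\eta^2\right).
\end{equation}
Table~\ref{tab:bounds} evaluates the bounds. At $T=0.9$, their relative half-widths are below 1.3\% in general and below 0.55\% for a PVD.

\begin{table}[!htb]
\centering
\caption{Bounds on $R_\Box/R_m$, rounded outward. The second and fourth columns follow from Eq.~\eqref{eq:main} and hold for every sample. The third follows from Eq.~\eqref{eq:cPVD} and holds for the mean over large PVDs.\label{tab:bounds}}
\begin{ruledtabular}
\begin{tabular}{cccc}
$T$ & lower & upper, PVD & upper, any seeds\\
\hline
0.80 & 9.00 & 9.23 & 9.48\\
0.85 & 12.33 & 12.55 & 12.82\\
0.90 & 19.00 & 19.21 & 19.49\\
0.95 & 39.00 & 39.21 & 39.50\\
\end{tabular}
\end{ruledtabular}
\end{table}

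\subsection{Arbitrary crack patterns\label{sec:general}}

Real templates may contain T-junctions, which weighted Voronoi diagrams do not have. Consider therefore any periodic tessellation into convex polygons, with an edge being a segment between consecutive vertices.

\emph{Thin wires of arbitrary widths.} Treat each edge as a resistor $R_ml_e/w_e$, and let $\phi=\sum_el_ew_e/|\Omega|$. The mean-field value is $R_\text{MFA}=2R_m/\phi$, which reduces to Eq.~\eqref{eq:MFA} for equal widths. The network form of Eq.~\eqref{eq:W} is
\begin{equation}\label{eq:net}
 R_\Box=\frac{R_m}{2|\Omega|}\min_y\sum_e\frac{l_e}{w_e}|y_j-y_i|^2 .
\end{equation}
Here one point $y_i$ is assigned to each cell, and the points repeat with the periods of the pattern. For any such assignment, the divergence theorem gives
\begin{equation}\label{eq:sum}
 \sum_el_e\,n_e\cdot(y_j-y_i)=\sum_i\oint_{\partial C_i}n\cdot(z-y_i)\,\mathrm dl=2|\Omega| .
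\end{equation}
Define the residuals $\mu_e=\phi(y_j-y_i)/(2w_e)-n_e$. Expanding $|\mu_e|^2$ and using Eqs.~\eqref{eq:net} and \eqref{eq:sum}, we obtain the identity
\begin{equation}\label{eq:misfit}
 \frac{R_\Box}{R_\text{MFA}}=1+\mathcal M,\qquad\mathcal M=\min_y\frac{\sum_el_ew_e|\mu_e|^2}{\sum_el_ew_e}.
\end{equation}

By fact~2, $\mathcal M=0$ if and only if the pattern is a weighted Voronoi diagram with $w_e=\varepsilon d_e$ and $\varepsilon=\phi/2$. This is the dual form of the Durand--Weaire criterion~\cite{Durand2004}. The shrinkage model thus comprises exactly the networks for which the MFA is exact. For any other network, $\mathcal M$ is its least-squares misfit to the model. In particular, variable widths need not spoil the MFA: on a PVD, the widths produced by shrinkage remove its error altogether.

The misfit can also be bounded from below. Around a vertex the differences $y_j-y_i$ sum to zero. Hence $|\sum w_e\mu_e|=|\sum w_et_e|$, where the $t_e$ are the outgoing unit tangents. Applying the Cauchy--Schwarz inequality at each vertex, and noting that every edge has two ends, we get
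\begin{equation}\label{eq:angles}
 \mathcal M\ge\frac{1}{2\phi|\Omega|}\sum_v\frac{|\sum_{e\ni v}w_et_e|^2}{\sum_{e\ni v}w_e/l_e}.
\end{equation}
Every T-junction gives a positive term, whatever the widths. The angles between cracks therefore affect the conductivity, although they were expected to matter little~\cite{Tarasevich2025,Tarasevich2026b}. For example, take square cells bounded by wires of equal width, and shift alternate rows by half a cell. The wire density is unchanged. By symmetry the cell centers are optimal in Eq.~\eqref{eq:misfit}, and $\mathcal M$ rises from 0 to $1/8$.

\emph{Shrinkage at finite width.} Now let the tessellation be 3-regular, and let each cell shrink toward a point $y_i$, for instance its centroid. Assume that $d_e=n_e\cdot(y_j-y_i)>0$ for every edge. Assume also that the three points $y_i$ around each vertex form a nondegenerate triangle with the same cyclic order as their cells.

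Construct fragments, channels, and junctions as in Sec.~\ref{sec:model}; the channels are now parallelograms. Glued along their sides, these pieces form a torus. Its natural map onto the periodic domain is piecewise affine, preserves orientation on every piece, and has degree one. It is a branched covering with one sheet, hence a homeomorphism. The pieces therefore tile the plane, and $V$ is defined as before.

In a channel, $\nabla V=(y_j-y_i)\otimes n_e/(\varepsilon d_e)$, and the area is $\lambda\varepsilon l_ed_e$. In the junctions, $\nabla V=I/\varepsilon$, and the area fraction is $\varepsilon^2$ because $\langle\det\nabla V\rangle=1$. Let $\alpha_e$ be the angle between $y_j-y_i$ and $n_e$. Equations~\eqref{eq:W} and \eqref{eq:sum} give
\begin{equation}\label{eq:general}
 \frac{1+T}{1-T}\le\frac{R_\Box}{R_m}\le\frac{1+\kappa\sqrt T}{1-\sqrt T},
\end{equation}
where
\begin{equation}
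 \kappa=\frac{\sum_el_ed_e\tan^2\alpha_e}{\sum_el_ed_e}.
\end{equation}
The single number $\kappa$ can be read from an image of the template. It vanishes when the cells of a weighted Voronoi diagram shrink toward their seeds, in which case Eq.~\eqref{eq:general} reduces to Eq.~\eqref{eq:main}.

\section{Conclusion\label{sec:concl}}

We have extended the phenomenological model of Ref.~\onlinecite{Tarasevich2025} by adding weights and a uniform shrinkage of the cells. The extended model keeps the same seeds, admits any cell areas, and predicts the width of each crack. Its sheet resistance obeys Eq.~\eqref{eq:main} for every sample and every transparency, and these bounds are optimal. Within the model, the seeds and cell areas can therefore be fitted to the morphology while changing the resistance by less than $R_m/2$. For 3-regular patterns, Eq.~\eqref{eq:cbound} reduces this uncertainty further and shows that disorder is compatible with a lower resistance than that of the square grid.

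The results rest on the hypothesis that all fragments contract uniformly and by the same factor. This is plausible when they can slide on the substrate, and less so for large, strongly bonded fragments. We have not tested it against measurements. It predicts that the width of a crack is proportional to the normal distance between the shrinkage centers of the adjacent fragments, which can be checked on micrographs.

The accuracy quoted in Table~\ref{tab:bounds} refers to these widths and to weighted Voronoi patterns. For shrinking patterns with T-junctions, the applicable bound is Eq.~\eqref{eq:general}. For thin wires of equal width, Eq.~\eqref{eq:misfit} is exact, but we have not evaluated the misfit of a random pattern in closed form.

\end{document}
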